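# A short proof of Mundy's Eisenstein multiplicity theorem for $G_2$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mundy determined the multiplicity, in the Eisenstein cohomology of split $G_2$, of the Langlands quotients induced from holomorphic modular forms along the long root parabolic. We prove his theorem for all levels, weights, coefficient systems and inducing parameters, without the structure theory of Franke and Franke–Schwermer. Absolute values of Satake parameters determine the possible constant terms, and one unfolded integral then identifies the relevant space of automorphic forms. The same proof applies to $\mathrm{GSp}_4$.

## 1. The theorem

Let $G$ be split $G_2$ over $\mathbb Q$, with split maximal torus $T$, Borel subgroup $B$, Weyl group $W$, and simple roots $\alpha$ (long) and $\beta$ (short). Let $P=MN$ and $P'$ be the standard maximal parabolics whose Levi subgroups have roots $\pm\alpha$ and $\pm\beta$, respectively.

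Identify $M$ with $\mathrm{GL}_2$ so that $\det$ restricts on $T$ to the root $\omega=\alpha+2\beta$. Then
$$\omega\perp\alpha,\qquad \delta_P=|\det|^5,\qquad \rho=\tfrac12\alpha+\tfrac52\omega .$$
Let $K=K_\infty\prod_pG(\mathbb Z_p)$ be the usual maximal compact subgroup of $G(\mathbb A)$. Lie algebras are complexified.

Let $E$ be the irreducible representation of $G(\mathbb C)$ with highest weight $c_1(2\alpha+3\beta)+c_2(\alpha+2\beta)$, where $c_1,c_2\in\mathbb Z_{\ge0}$. Let $\mu$ be this weight plus $\rho$.

Let $\mathcal A$ be the space of automorphic forms killed by a power of the annihilator of $E\cong E^\vee$ in the centre of $U(\mathfrak g)$. Langlands's decomposition
$$\mathcal A=\mathcal A_G\oplus\mathcal A_P\oplus\mathcal A_{P'}\oplus\mathcal A_B,$$
whose terms are recalled in §2, defines
$$H^i_Q=H^i(\mathfrak g,K_\infty;\mathcal A_Q\otimes E),\qquad H^i_{\rm Eis}=H^i_P\oplus H^i_{P'}\oplus H^i_B .$$

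Let $\pi$ be the unitary cuspidal representation of $\mathrm{GL}_2(\mathbb A)$ attached to a holomorphic eigenform of weight $k$ and trivial nebentypus. In particular $k$ is even. Let $I(z)$ be the normalized induction of $\pi\otimes|\det|^z$ from $P(\mathbb A)$.

Fix $s$ with $\operatorname{Re}s\ge0$ and put $z_0=5s$. Let $\sigma$ be the Langlands quotient of the finite part $I(z_0)_f$. If $\operatorname{Re}s=0$, take any irreducible constituent. Two irreducible representations are *nearly equivalent* if they agree at almost all primes.

**Theorem.** *If $c_2=0$ and $k=2c_1+4$, assume $L(\frac12,\pi,\mathrm{Sym}^3)=0$. Suppose that $(i,k,10s)$ is a row of this table:*

| $i$ | $k$ | $10s$ |
|---|---|---|
| $4$ | $2c_1+c_2+4$ | $c_2+1$ |
| $5$ | $c_1+c_2+3$ | $3c_1+c_2+4$ |
| $6$ | $c_1+2$ | $3c_1+2c_2+5$ |

*Then $H^i_P$ is the direct sum of $I(z_0)_f$ and a module with no irreducible subquotient nearly equivalent to $\sigma$. In all other cases $H^i_P$ has no such subquotient. The modules $H^i_{P'}$ and $H^i_B$ never have one.*

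*In particular, the multiplicity of $\sigma$ in $H^i_{\rm Eis}$ is $1$ in the tabulated cases and $0$ otherwise.*

For $s=1/10$ only the first row can occur, which gives the following.

**Corollary.** *Let $k\ge4$, $s=1/10$ and $L(\frac12,\pi,\mathrm{Sym}^3)=0$. Then $\sigma$ occurs in Eisenstein cohomology for exactly one $E$, that of highest weight $\frac{k-4}2(2\alpha+3\beta)$. It occurs once, in degree $4$.*

### Previous work

The multiplicity formula is Mundy's [M1, Theorem 5.3.3], and the Corollary is the main theorem of the introduction to [M1]. That proof uses:

- the Franke–Schwermer decomposition [FS], which rests on Franke's theorem that Eisenstein series, their residues and their derivatives span all automorphic forms [F];
- the Franke filtration, in forms due to Grobner and Grbac, and the cohomology of archimedean Langlands quotients;
- $G_2$-valued Galois representations for each of the three parabolics, separated using Momose's large image theorem and, for CM forms, Hodge–Tate weights;
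- the Kim–Shahidi holomorphy theorem for symmetric cube $L$-functions.

Mundy's later account [M2] gives the direct summand formulation at $s=1/10$. It also rests on [F] and [FS]. His paper [M3] treats the complementary situation where the Eisenstein series has a pole, using Grbac's description of the filtration. I know of no other proof of the Theorem.

### What is new

The contribution is the proof, which uses none of the four items above and no result of [M1], [M2] or [M3]. We pass to the Hecke eigenvalues of $\sigma$ *before* taking cohomology, and work directly with constant terms.

Lemma 1 then disposes of all unwanted cuspidal supports at once. Their Eisenstein series, poles and cohomology never have to be studied. Lemma 3 determines the one remaining space by a single integral. It needs holomorphy only at $z_0$, and uses no spectral decomposition of $L^2(G(\mathbb Q)\backslash G(\mathbb A))$.

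The techniques have classical sources. Separating boundary contributions by Hecke eigenvalues is the idea of the Manin–Drinfeld principle; see [HR], and [Ho] for $G_2$. The integral in Lemma 3 is a variant of the Maass–Selberg computation [A, §4]. Hegde [He] recently used Maass–Selberg relations to reprove Franke's theorem for spherical forms on $\mathrm{SL}_2(\mathbb Z)$. Lemma 4 is the standard Kostant computation of [BW, III.3.3] and [F, §7.4], also used in [M1]. We include its proof.

The paper [M1] also studies cuspidal multiplicities and an Adams–Johnson packet. Those separate results are not treated here.

## 2. Standard facts

We state the background results that we use, apart from basic Lie algebra cohomology, which is recalled in §6.

**(A) Constant terms** [MW, I.2–I.3]. Write $f_R$ for the constant term of an automorphic form $f$ along a standard parabolic $R=M_RN_R$. Say that $f$ is *concentrated on $Q$* if, for every standard $R\ne Q$ (including $R=G$) and every $g$, the function $m\mapsto f_R(mg)$ is orthogonal to the cusp forms on $M_R(\mathbb Q)\backslash M_R(\mathbb A)^1$. No two standard parabolics of $G$ are associate, so $\mathcal A_Q$ is by definition the space of $f\in\mathcal A$ concentrated on $Q$.

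A form whose constant terms, including the form itself, are all orthogonal to cusp forms is zero [MW, I.3.4]. Hence, for $f$ concentrated on $Q$:

- $f_R=0$ unless $R\supseteq Q$;
- $f_Q$ is cuspidal;
- $f_Q=0$ implies $f=0$.

The cuspidal automorphic forms on $N_Q(\mathbb A)M_Q(\mathbb Q)\backslash G(\mathbb A)$ form a direct sum of modules
$$J_Q(\tau,\lambda)=\{\text{polynomials in the logarithmic height}\}\cdot I_Q(\tau,\lambda).$$
Here $\tau$ runs over the unitary cuspidal representations of $M_Q(\mathbb A)$ trivial on the identity component of the centre of $M_Q(\mathbb R)$, and $\lambda\in X^*(M_Q)\otimes\mathbb C$. The module $I_Q(\tau,\lambda)$ is the normalized induction of $\tau\otimes|\cdot|^\lambda$. The degree of polynomials filters $J_Q(\tau,\lambda)$, with graded pieces that are sums of copies of $I_Q(\tau,\lambda)$.

For $Q=P$ the height is $t(nm\kappa)=\log|\det m|$, where $\kappa\in K$. We write $J(z)=\mathbb C[t]\cdot I(z)$.

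**(B) The group $\mathrm{GL}_2$.** Cuspidal representations of $\mathrm{GL}_2(\mathbb A)$ satisfy multiplicity one and strong multiplicity one [Bu, §3.3].

Suppose a unitary cuspidal $\tau$ has, on $\mathfrak{sl}_2$, the infinitesimal character of a finite-dimensional representation. Since $\tau_\infty$ is unitary and infinite-dimensional, Bargmann's classification shows that it is a discrete series. So $\tau$ comes from a holomorphic form of weight at least $2$, and is tempered everywhere by Deligne's theorem [D]. (Ramified primes are covered because a complementary series becomes unramified after a twist.) For $\pi$, temperedness is already implicit in the definition of $\sigma$.

**(C) Local facts** [C], [BW, IV.4, XI.2]. The spherical Hecke eigenvalues of an unramified principal series determine, and are determined by, the $W$-orbit of the inducing character.

For tempered inducing data and a parameter with real part in the open positive chamber, the standard intertwining integral converges and is holomorphic. The Langlands quotient then occurs exactly once in the induced representation.

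**(D) Eisenstein series** [MW, II.1.7, IV.1], [BL], [L]. Put $V=e^{-5t/2}I(0)$, and $\phi_z=e^{(z+5/2)t}\phi$ for $\phi\in V$. Thus $I(z)=\{\phi_z:\phi\in V\}$. The series
$$\mathcal E(\phi,z)(g)=\sum_{\gamma\in P(\mathbb Q)\backslash G(\mathbb Q)}\phi_z(\gamma g)$$
converges for $\operatorname{Re}z\gg0$. It continues meromorphically, with values in functions of uniform moderate growth. Its Laurent coefficients are automorphic forms concentrated on $P$, and
$$\mathcal E(\phi,z)_P=\phi_z+(C(z)\phi)_{-z}.\tag{1}$$
The intertwining operator $C(z):V\to V$ is meromorphic and preserves the finite-dimensional $K$-isotypic subspaces.

On a pure tensor that is spherical outside a finite set $S$ of primes, $C(z)$ is the product of the local intertwining integrals at $S\cup\{\infty\}$ and the scalar
$$\frac{L^S(z,\pi,\mathrm{Sym}^3)\,\zeta^S(2z)}{L^S(z+1,\pi,\mathrm{Sym}^3)\,\zeta^S(2z+1)}.\tag{2}$$

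**(E) Truncation** [A, Lemma 1.4]. For a sufficiently regular truncation parameter, Arthur's operator $\Lambda$ maps functions of uniform moderate growth continuously to rapidly decreasing functions. If $f$ is concentrated on $P$, then $f_B=f_{P'}=0$, and the definition of $\Lambda$ reduces to
$$\Lambda f(g)=f(g)-\sum_{\gamma\in P(\mathbb Q)\backslash G(\mathbb Q)}\mathbf 1_{t(\gamma g)>X}\,f_P(\gamma g)\tag{3}$$
for a fixed large real number $X$.

## 3. The possible constant terms

For a finite set $S$ of primes, let $\mathbb T^S$ be the spherical Hecke algebra away from $S$. By Harish-Chandra's finiteness theorem, each automorphic form lies in a finite-dimensional $\mathbb T^S$-module for some $S$.

Decomposing into generalized eigenspaces writes $\mathcal A_Q$ as a direct sum indexed by systems of Hecke eigenvalues, where two systems are identified if they agree at almost all primes. The summands are $(\mathfrak g,K_\infty)$-stable. They are also $G(\mathbb A_f)$-stable, since any given element of $G(\mathbb A_f)$ is integral outside some $S$.

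Let $\mathcal A_Q[\sigma]$ be the summand belonging to $\sigma$. The cohomology of any other summand has a different system of eigenvalues, so it has no subquotient nearly equivalent to $\sigma$. It therefore suffices to compute the cohomology of $\mathcal A_Q[\sigma]$.

Put
$$\xi=\tfrac{k-1}2\,\alpha-z_0\,\omega .$$
This weight represents the infinitesimal character of both $I(z_0)$ and $I(-z_0)$.

**Lemma 1.** *Suppose $Q\ne G$ and $\mathcal A_Q[\sigma]\ne0$. Then $Q=P$, the number $z_0$ is real and positive, and $\xi\in W\mu$. Moreover,*
$$f_P\in J(z_0)\oplus J(-z_0)\qquad\text{for all }f\in\mathcal A_P[\sigma].$$

*Proof.* Let $0\ne f\in\mathcal A_Q[\sigma]$. By (A), $f_Q\neq0$. Consider any $(\tau,\lambda)$ for which $f_Q$ has a nonzero component in $J_Q(\tau,\lambda)$. The top-degree part of that component shows that $I_Q(\tau,\lambda)$ has the infinitesimal character of $E$, and has the Hecke eigenvalues of $\sigma$ at almost all primes.

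The first condition says that $\eta+\lambda\in W\mu$, where $\eta$ is the infinitesimal character of $\tau_\infty$. Here $\eta=0$ if $Q=B$. Otherwise $\eta$ is a multiple of the simple root $\gamma$ of $M_Q$, and $\lambda\perp\gamma$.

Elements of $W\mu$ are integral and regular. Hence $\lambda$ is real. Also $\lambda\ne0$, because $\eta$ is orthogonal to some root. If $Q$ is maximal, then $\langle\eta,\gamma^\vee\rangle=\langle\eta+\lambda,\gamma^\vee\rangle$ is a nonzero integer, so $\tau$ is tempered by (B). If $Q=B$, then $\tau$ is a unitary character.

Thus, for almost all $p$, the representations $\tau_p$ and $\pi_p$ correspond to *unitary* unramified characters $\chi_{\tau,p}$ and $\chi_{\pi,p}$ of $T(\mathbb Q_p)$. By induction in stages and (C), there is $w_p\in W$ with
$$\chi_{\tau,p}\,|\cdot|^{\lambda}=w_p\big(\chi_{\pi,p}\,|\cdot|^{z_0\omega}\big).\tag{4}$$
Taking absolute values gives
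$$\lambda=(\operatorname{Re}z_0)\,w_p\omega.\tag{5}$$
So $\operatorname{Re}z_0>0$, and the roots orthogonal to $\lambda$ are exactly the two long roots $\pm w_p\alpha$.

If $Q=B$, then $\lambda\in W\mu$ is orthogonal to no root. If $Q=P'$, then $\lambda$ is orthogonal to the short root $\beta$. Both are impossible, so $Q=P$ and $w_p\alpha=\pm\alpha$.

The stabilizer of $\{\pm\alpha\}$ in $W$ is generated by the commuting reflections $r_\alpha$ and $r_\omega$. Write $w_p\omega=\varepsilon\omega$. By (5), the sign $\varepsilon$ does not depend on $p$.

Since $\pi$ has trivial central character, $\chi_{\pi,p}$ factors through $\alpha$ and is fixed by $r_\omega$. The reflection $r_\alpha$ lies in the Weyl group of $M$. So (4) says that
$$\tau_p\otimes|\cdot|^\lambda\cong\pi_p\otimes|\det|^{\varepsilon z_0}$$
for almost all $p$. By strong multiplicity one this holds globally. Comparing central characters gives $\lambda=\varepsilon z_0\omega$, and then $\tau=\pi$. In particular $z_0$ is real and $\xi\in W\mu$. ∎

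## 4. The table

For a regular real weight $\eta$, let $\ell(\eta)$ be the number of positive roots having negative inner product with $\eta$. Thus $\ell(w\mu)$ is the length of $w$.

**Lemma 2.** *Let $z_0>0$. Then $\xi\in W\mu$ if and only if $(k,2z_0)=(k,10s)$ appears in a row of the table. The entry $i$ of that row is $\ell(\xi)+1$, and $2z_0$ is an odd integer.*

*Proof.* Put $n=k-1$, $u=2z_0$, $a=c_1+1$ and $b=c_2+1$. In the coordinates $(\langle\cdot,\alpha^\vee\rangle,\langle\cdot,\omega^\vee\rangle)$ we have $\xi=(n,-u)$.

The positive roots form three orthogonal pairs,
$$(2\alpha+3\beta,\ \beta),\qquad(\alpha+3\beta,\ \alpha+\beta),\qquad(\alpha,\ \omega),$$
which $W$ permutes transitively up to signs. The pairings of $\mu$ with their coroots are
$$(2a+b,\ b),\qquad(a+b,\ 3a+b),\qquad(a,\ 3a+2b).$$
So $W\mu$ consists of these three points with all choices of signs. Therefore $\xi\in W\mu$ exactly when $(n,u)$ is one of the three. These are the rows of the table. In each of them $u\equiv n\pmod2$, and $n$ is odd.

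The inner products of $\xi$ with $\alpha,\ \alpha+\beta,\ 2\alpha+3\beta,\ \omega,\ \alpha+3\beta,\ \beta$ are positive multiples of
$$n,\quad 3n-u,\quad n-u,\quad -u,\quad -n-u,\quad -3n-u .$$
The three rows satisfy $u<n$, $\ n<u<3n$ and $3n<u$, respectively. Hence $\ell(\xi)=3,4,5$. ∎

## 5. The space of automorphic forms

**Lemma 3.** *Suppose $z_0>0$ and $\xi\in W\mu$. Under the hypothesis of the Theorem, the equivariant map*
$$\mathcal A_P[\sigma]\longrightarrow J(z_0),\qquad f\longmapsto\text{the $J(z_0)$-component of }f_P,$$
*is an isomorphism.*

*Proof.* **Holomorphy at $z_0$.** By Lemma 2, either $z_0\ge\frac32$ or $z_0=\frac12$. In the first case, all four Euler products in (2) converge absolutely near $z_0$, since $\pi$ is tempered.

In the second case the denominator still converges absolutely. The table forces $c_2=0$ and $k=2c_1+4$, so the assumed zero of $L(z,\pi,\mathrm{Sym}^3)$ cancels the simple pole of $\zeta^S(2z)$. Removing Euler factors does not remove this zero.

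In both cases the local integrals are holomorphic by (C), so $C(z)$ is holomorphic at $z_0$. So is $\mathcal E(\phi,z)$: by (1) its polar coefficients have zero constant term along $P$, and hence vanish by (A).

**Surjectivity.** For $\phi\in V$ and $j\geq0$, put $f=\partial_z^j\mathcal E(\phi,z)|_{z=z_0}$. This form is concentrated on $P$, and (1) gives
$$f_P\in t^j\phi_{z_0}+J(-z_0).$$
Both $J(z_0)$ and $J(-z_0)$ have the generalized infinitesimal character of $E$ and the generalized Hecke eigenvalues of $\sigma$. The constant term map is equivariant, and it is injective on forms concentrated on $P$. Hence $f\in\mathcal A_P[\sigma]$. The elements $t^j\phi_{z_0}$ span $J(z_0)$.

**Injectivity.** Suppose that $f\ne0$ lies in the kernel. By Lemma 1 and (A),
$$f_P=\sum_{j=0}^dt^j(\psi_j)_{-z_0},\qquad\psi_j\in V,\quad\psi_d\ne0.$$
Take $\phi=\psi_d$ and put
$$Z(z)=\int_{G(\mathbb Q)\backslash G(\mathbb A)}\Lambda\mathcal E(\phi,z)(g)\,\overline{f(g)}\,dg .$$
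By (D) and (E), $Z$ is meromorphic, and it is holomorphic wherever $\mathcal E(\phi,z)$ is. In particular it is holomorphic at $z_0$.

For $\operatorname{Re}z\gg0$, formulas (1) and (3) give $\Lambda\mathcal E(\phi,z)(g)=\sum_{\gamma\in P(\mathbb Q)\backslash G(\mathbb Q)}\Phi(\gamma g)$, where
$$\Phi=\mathbf 1_{t\le X}\,\phi_z-\mathbf 1_{t>X}\,(C(z)\phi)_{-z}.$$
Unfold $Z(z)$ to the integral of $\Phi\bar f$ over $P(\mathbb Q)\backslash G(\mathbb A)$. In Iwasawa coordinates the measure is $e^{-5t}\,dn\,dt\,dm\,d\kappa$, with $n\in N(\mathbb Q)\backslash N(\mathbb A)$, $m\in M(\mathbb Q)\backslash M(\mathbb A)^1$ and $\kappa\in K$.

The unfolded integral converges absolutely for $\operatorname{Re}z\gg0$. Indeed, moderate growth gives $|f|\ll e^{c|t|}\|m\|^c$ for some $c$, while the cusp forms $\phi$ and $C(z)\phi$ decrease rapidly for $m$ in a Siegel set.

Integration over $n$ replaces $f$ by $f_P$. Let $\langle\ ,\ \rangle$ be the positive definite inner product on $V$ given by integration over $m$ and $\kappa$. We obtain
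$$Z(z)=\sum_{j=0}^d\langle\phi,\psi_j\rangle\int_{-\infty}^Xt^je^{(z-z_0)t}\,dt\;-\;\sum_{j=0}^d\langle C(z)\phi,\psi_j\rangle\int_X^\infty t^je^{-(z+z_0)t}\,dt .$$

The second sum continues meromorphically to $\operatorname{Re}z>0$ and is holomorphic at $z_0$. The $j$th integral in the first sum equals
$$\partial_z^j\left(\frac{e^{(z-z_0)X}}{z-z_0}\right),$$
which has a pole of order exactly $j+1$ at $z_0$. Since $\langle\phi,\psi_d\rangle=\|\psi_d\|^2\neq0$, the function $Z$ has a pole of order $d+1$ at $z_0$. This is a contradiction. ∎

## 6. Cohomology

**Lemma 4.** *If $\xi\in W\mu$, then $H^i(\mathfrak g,K_\infty;J(z_0)\otimes E)$ is isomorphic to $I(z_0)_f$ for $i=\ell(\xi)+1$, and is zero for all other $i$.*

*Proof.* The module $J(z_0)$ is the unnormalized induction of
$$U=\pi\otimes e^{(z_0+5/2)t}\,\mathbb C[t].$$
Put $K_M=K_\infty\cap M(\mathbb R)\cong\mathrm O(2)$. Since $G(\mathbb R)=P(\mathbb R)K_\infty$, Frobenius reciprocity on cochains [BW, III.2.5] and exactness of smooth parabolic induction give
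$$H^i(\mathfrak g,K_\infty;J(z_0)\otimes E)=\operatorname{Ind}_{P(\mathbb A_f)}^{G(\mathbb A_f)}H^i(\mathfrak p,K_M;U\otimes E).\tag{6}$$
This induction is also unnormalized.

We use the Hochschild–Serre spectral sequence
$$H^r\big(\mathfrak m,K_M;U\otimes H^q(\mathfrak n,E)\big)\Longrightarrow H^{r+q}(\mathfrak p,K_M;U\otimes E).$$
Kostant's theorem [BW, III.3.1] says that $H^q(\mathfrak n,E)=\bigoplus F_\eta$. The sum is over the weights $\eta=\frac x2\alpha+y\omega\in W\mu$ with $x>0$ and $\ell(\eta)=q$. Here $F_\eta$ is the irreducible $M$-module of highest weight $\eta-\rho$, and has dimension $x$.

Write $\mathfrak m=\mathfrak a\oplus\mathfrak{sl}_2$, with $\mathfrak a$ the centre. By the Künneth formula, the contribution of $F_\eta$ is the tensor product of $\pi_f$ with the following two factors.

*The $\mathfrak a$-cohomology* is that of the two-term complex
$$\mathbb C[t]\xrightarrow{\ d/dt+z_0+y\ }\mathbb C[t].$$
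This map is always surjective. It is injective unless $y=-z_0$. In that case its kernel is the line of constants, on which $M(\mathbb A_f)$ acts by $|\det|^{z_0+5/2}$.

*The factor $H^*(\mathfrak{sl}_2,\mathrm O(2);\pi_\infty\otimes F_\eta)$* vanishes unless the infinitesimal characters match, that is, unless $x=k-1$ (Wigner's lemma). Suppose $x=k-1$. The $\mathrm{SO}(2)$-weights of $\pi_\infty$ are $\pm k,\pm(k+2),\dots$. So $\pi_\infty\otimes F_\eta$ has no weight $0$, and has each of the weights $\pm2$ once. The $(\mathfrak{sl}_2,\mathrm{SO}(2))$-complex therefore consists of two lines in degree $1$, which $\mathrm O(2)$ interchanges. Hence this factor is one line, in degree $1$.

Thus only $\eta=\xi$ contributes. The spectral sequence has the single nonzero term $\pi_f\otimes|\det|^{z_0+5/2}$, in total degree $\ell(\xi)+1$. Now apply (6). ∎

**Proof of the Theorem.** By §3, it suffices to compute the cohomology of $\mathcal A_Q[\sigma]$ for the three proper parabolics. By Lemmas 1 and 2, this space is zero unless $Q=P$ and $(k,10s)$ appears in the table.

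In that case Lemma 3 identifies it with $J(z_0)$. By Lemmas 4 and 2, its cohomology is $I(z_0)_f$, concentrated in the tabulated degree. Finally, $\sigma$ occurs exactly once in $I(z_0)_f$, by (C) applied at each prime. ∎

## 7. The same proof for $\mathrm{GSp}_4$

Let $G=\mathrm{GSp}_4$, again with $\alpha$ long and $\beta$ short. Use automorphic forms invariant under the positive real scalars, and $(\mathfrak{sp}_4,K_\infty^\circ)$-cohomology, where $K_\infty^\circ=\mathrm U(2)$.

Let $P$ be the Siegel parabolic. Its Levi is $\mathrm{GL}_2\times\mathrm{GL}_1$, the second coordinate being the similitude. Let $\sigma$ be the finite part of the Langlands quotient induced from $(\pi\boxtimes1)\otimes\delta_P^s$, with $\operatorname{Re}s>0$. Let $E$ have highest weight $\frac{c_1}2(\alpha+2\beta)+c_2(\alpha+\beta)$ on $\mathrm{Sp}_4$.

**Proposition.** *If $c_1=0$ and $k=2c_2+4$, assume $L(\frac12,\pi)=0$. Then the conclusions of the Theorem hold, with the table replaced by*
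$$(i,k,6s)=(3,\ c_1+2c_2+4,\ c_1+1)\quad\text{or}\quad(4,\ c_1+2,\ c_1+2c_2+3).$$

This recovers the multiplicity formulas for $K_\infty^\circ$ in [M1, Theorem 4.3.3].

*Proof.* The root of $M$ is now $\beta$, and the positive root orthogonal to it is $\omega=\alpha+\beta$. This root extends to the character $\det/\text{similitude}$ of $M$, which replaces $\det$ throughout. We have $\delta_P=|\omega|^3$, so the constant $5$ becomes $3$ and $z_0=3s$. In (2), the standard $L$-function replaces the symmetric cube.

Lemma 1 used three properties of the root system:

- every root is orthogonal to another root;
- the two simple roots have different lengths;
- the stabilizer of the pair of Levi roots is generated by the Levi reflection and $r_\omega$.

All three still hold, so the lemma holds with "long" and "short" exchanged.

In Lemma 2 we now have $\xi=\frac n2\beta-\frac u2\omega$. The pairings of $\mu$ with $\beta^\vee$ and $\omega^\vee$ are $a$ and $a+2b$. So $\xi\in W\mu$ exactly when $(n,u)=(a+2b,a)$ or $(a,a+2b)$.

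The inner products of $\xi$ with $\beta,\ \alpha+2\beta,\ \omega,\ \alpha$ are positive multiples of $n,\ n-u,\ -u,\ -n-u$. Thus $\ell(\xi)=2$ or $3$, respectively. Again $u$ is odd, and $u=1$ forces $c_1=0$ and $k=2c_2+4$.

Lemma 3 is unchanged, with integrals taken modulo the positive real scalars. Lemma 4 is unchanged because $G(\mathbb R)=P(\mathbb R)K_\infty^\circ$ and $K_\infty^\circ\cap M(\mathbb R)\cong\mathrm O(2)$. ∎
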